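\documentclass[12pt]{article}
\usepackage[height=8.5in,width=6.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE A Note on Non-perturbative Correlators of a\\[3mm]
Sachdev-Ye-Kitaev Like Model with Fixed Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip2cm

\noindent
We study a quantum mechanics of $N$ Majorana fermions which has neither random couplings nor additional bosons. The fermions interact inside overlapping clusters, with fixed couplings of equal size. We prove that, at large $N$ and large degree, its exact Gibbs state has the two point function of the Sachdev-Ye-Kitaev (SYK) model. We also prove that every connected $2k$ point function of commutator type converges to the sum of the leading SYK diagrams. This includes the out-of-time-order ladder, and it fixes the Euclidean four point function at all non-zero Matsubara frequencies. The proof does not expand in the coupling $\beta\cJ$, and one temperature independent Hamiltonian covers any prescribed range $\beta\le\beta_0$. Along the way we show that the SYK diagrams for these correlators form an absolutely convergent series.
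\end{titlepage}

\tableofcontents

\section{Introduction and summary}

The Sachdev-Ye-Kitaev (SYK) model \cite{SY,Kitaev} describes $N$ Majorana fermions with a random quartic interaction. Its large $N$ correlators can be computed at strong coupling \cite{PR,MS,GR}, where they show the maximal chaos \cite{MSS} expected of a black hole. These correlators are averages over an ensemble of Hamiltonians. It is therefore natural to ask for a single Hamiltonian which has the same correlators.

Nishinaka and Terashima \cite{NT}, following \cite{MPRS}, turned the couplings into harmonic oscillators of small mass $m$. They showed that the leading diagrams of this model agree with those of the SYK model. The price is that $\cO(N^4)$ bosons dominate the thermodynamics, and that the coupling $\cJ$ is replaced by the temperature dependent $\sqrt{2/\beta m}\,\cJ$. Models without extra bosons include the tensor models \cite{Witten,KT} and the $SU(2)$ model of \cite{BLM}. The closest earlier work is that of Prakash \cite{Prakash}, who puts uniform couplings on a sparse expander hypergraph and obtains the melonic equations at large degree.

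These comparisons rest on the dominance of melon diagrams, or on the saddle point which sums them. That alone does not identify the Gibbs state at strong coupling: in some melonic models a symmetry breaking saddle takes over at low temperature \cite{KKTZ}. For the random model, the free energy limit has now been established rigorously, at high temperature in \cite{GPSZ} and at every temperature in \cite{He}. We are not aware of a corresponding proof for the correlators of a model without disorder.

In this paper we give such a proof. In our model each fermion belongs to $d$ clusters of $D$ fermions, and the clusters form no short cycles. All quartic terms inside a cluster have the same strength. Their signs are arbitrary, and may all be positive. We take $N\to\infty$ and then $d\to\infty$, with a fixed cluster size satisfying
\begin{align}
D>3+\frac{3(\beta\cJ)^2}{4\pi^2}~.
\label{eq:D}
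\end{align}
Thus a finite $D$ reaches any given depth of the strong coupling regime. Our results are the following.
\begin{itemize}
\item The real and imaginary time two point functions converge to those of the SYK model, with the same $\cJ$ at all temperatures allowed by \eqref{eq:D} (Theorem \ref{th:two}).
\item For every $k$, the connected $2k$ point functions of commutator type converge to the sum of the $\cO(N)$ diagrams of the SYK model (Theorem \ref{th:conn}). This class contains all nested commutators of singlet bilinears.
\item The out-of-time-order correlator solves the SYK ladder equation. The Euclidean four point function has the SYK value at every non-zero Matsubara frequency (Corollaries \ref{co:otoc} and \ref{co:euclid}).
\end{itemize}

The proof removes one weakly coupled cluster at a time, as in the cavity method of dynamical mean field theory \cite{DMFT}. Two further ideas are needed. First, the clusters make the site dependent Schwinger-Dyson equations monotone, which excludes every competing phase. Second, a commutator has a double zero in the coupling of each cluster that it crosses, which lets us sum over distant fermions.

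We should also say what is not proved. Times and temperatures are held fixed in the limit, and we obtain no rate of convergence. Connected correlators which are not determined by commutators, such as the zero frequency part of the four point function, are not controlled. Finally, the SYK value of a connected correlator means here, as in \cite{MS,NT}, the sum of its leading diagrams.

Section 2 recalls the SYK model, writes its leading diagrams as a sum over trees, and bounds this sum. Section 3 defines our model and proves the results. Section 4 extends them to interactions of higher order.

\section{SYK model}

We use $\{\psi_i,\psi_j\}=\delta_{ij}$ and $\cO(t)=e^{iHt}\cO e^{-iHt}$, and write $\langle\cdot\rangle$ for the thermal expectation value. For $I=\{i<j<l<m\}$ let $\psi_I=\psi_i\psi_j\psi_l\psi_m$. The SYK Hamiltonian is $\sum_IJ_I\psi_I$, with independent centered Gaussian couplings of variance $3!\cJ^2/N^3$.

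A thermal two point function has the form
\begin{align}
G(\tau)=\int\frac{e^{-x\tau}}{1+e^{-\beta x}}\,\rho(dx)~,\qquad 0\le{\rm Re}\,\tau\le\beta~,
\label{eq:lehmann}
\end{align}
where $\rho$ is an even probability measure. For real $\tau$ this gives $0<G(\tau)=G(\beta-\tau)\le\frac12$. We set $R(t)=2\,{\rm Re}\,G(it)$. For $w=(2n+1)\pi/\beta$ with $n\geq0$,
\begin{align}
\widehat G(w)\equiv\int_0^\beta d\tau\,\sin(w\tau)\,G(\tau)=\int_0^\infty dt\,e^{-wt}R(t)=\int\frac{w\,\rho(dx)}{w^2+x^2}~,
\label{eq:laplace}
\end{align}
so that $0<\widehat G(w)\le1/w$. A product of three functions of the form \eqref{eq:lehmann} again has this form, apart from the normalization of $\rho$. Hence \eqref{eq:laplace} applies to such products too. The Schwinger-Dyson equation is
\begin{align}
\frac1{\widehat G(w)}=w+\cJ^2\,\widehat{G^3}(w)~.
\label{eq:SD}
\end{align}
For every $\beta$ it has exactly one solution of the form \eqref{eq:lehmann} \cite[Lemma 2.4]{He}. From now on $G$ is this solution. We denote by $\phi(t)$ the generalized free Majorana field with
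\begin{align}
\{\phi(t),\phi(s)\}=R(t-s)~,\qquad\langle\phi(t)\phi(s)\rangle_*=G(i(t-s))~,
\end{align}
whose higher correlators are given by Wick's theorem.

We will use standard facts about equilibrium states, i.e.\ states obeying the Kubo-Martin-Schwinger (KMS) condition at inverse temperature $\beta$ \cite{Araki}, \cite[Sec.~5.4.1]{BR}. For such a state $\omega_0$, the function $\omega_0(\cO_1(z_1)\cdots\cO_n(z_n))$ extends continuously to the tube $-\beta\le{\rm Im}\,z_1\le\cdots\le{\rm Im}\,z_n\le0$. It is analytic inside and bounded by $\prod\|\cO_a\|$. For a bounded operator $V$, define
\begin{align}
\cO^V(t)&=\sum_{n\ge0}i^n\int_0^tds_1\cdots\int_0^{s_{n-1}}ds_n\,[V(s_n),\cdots[V(s_1),\cO(t)]\cdots]~,
\label{eq:dyson}\\
\omega_0(E_V\cO)&=\sum_{n\ge0}(-1)^n\int_{\beta>\tau_1>\cdots>\tau_n>0}\omega_0\big(V(-i\tau_1)\cdots V(-i\tau_n)\,\cO\big)~.
\label{eq:araki}
\end{align}
If $V$ is Hermitian, \eqref{eq:dyson} is the time evolution with $V$ added to the Hamiltonian, and $\omega_0(E_V\,\cdot\,)/\omega_0(E_V)$ is a KMS state for it. Moreover $|\log\omega_0(E_V)|\le\beta\|V\|$, and adding $-V$ restores $\omega_0$.

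\begin{lemma}\label{le:tube}
Consider a sequence of KMS states at fixed $\beta$ and a finite set of uniformly bounded operators. If their real time correlators converge, in every ordering, to those of a KMS state, then the correlators converge throughout the tube.
\end{lemma}

\begin{proof}
The imaginary parts of the $z_a$ divide the thermal circle into $n$ gaps. If only one gap is non-zero, the KMS condition turns the correlator into a real time one. If two gaps are non-zero, shift all points between them by a common complex number. We get a bounded analytic function on a strip, and on each edge of the strip one more gap is closed. The Poisson formula and dominated convergence now give the claim by induction on the number of non-zero gaps.
\end{proof}

Let us turn to the connected correlators. As in \cite{NT}, we consider $k$ pairs of fermions $\psi_{i_a}(t_a),\psi_{i_a}(t'_a)$ and sum over their indices. Here the times are real. Let $\cC$ be a linear combination of products of these $2k$ operators in various orders. We say that $\cC$ is \emph{of commutator type} if it vanishes whenever the pairs split into two non-empty groups such that the fields of one group anticommute with those of the other. Examples are
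\begin{align}
[\cdots[[B_1,B_2],B_3],\cdots,B_k]\quad\text{with }B_a=\psi_{i_a}(t_a)\psi_{i_a}(t_a')~,
\end{align}
and $\{\psi_i(t_1),\psi_j(0)\}\{\psi_i(t_2),\psi_j(0)\}$. Disconnected diagrams cancel in such a combination, so the natural quantity is
\begin{align}
\cF[\cC]=\frac1N\sum_{i_1,\ldots,i_k}\langle\cC\rangle~.
\label{eq:F}
\end{align}

In the notation of \cite{NT}, a closed index line is a ``circle,'' an averaged pair of vertices is a ``bundle'' joining four circles, and an external pair is a ``dot.'' It is shown there that the leading connected diagrams are of $\cO(N)$, and that they fall into four parts when any bundle is untied. In other words they are trees. A bundle with dots in only one of its four branches is a self-energy insertion, and these insertions replace the bare propagator by $G$. We call the remaining tree a \emph{skeleton}. Thus a skeleton $\sT$ is a finite tree of circles and $r$ bundles, with $k$ labelled dots, in which every bundle has dots in at least two branches.

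Put an independent copy of $\phi$ on each circle. Let $\phi_b$ be the product of the four fields of the bundle $b$, and let $V=\sum_b\lambda_b\phi_b$. Define $\cC^V$ by evolving each field of $\cC$, on the circle of its dot, with \eqref{eq:dyson}. Let $a(\sT)$ be the coefficient of $\prod_b\lambda_b^2$ in $\langle E_V\cC^V\rangle_*$. The sum of the leading SYK diagrams is then
\begin{align}
\cF_{\rm SYK}[\cC]=\sum_{\sT}\frac{(3!\cJ^2)^r}{|{\rm Aut}\,\sT|}\,a(\sT)~,
\label{eq:FSYK}
\end{align}
where automorphisms fix the dots. Indeed, there are $N^{3r+1}$ choices of indices at leading order, and each $\lambda_b^2$ averages to $3!\cJ^2/N^3$.

One point needs checking. Wick's theorem can also contract the fields of one circle into several closed lines, which is a disconnected diagram. These terms cancel in $a(\sT)$. Each dot and each bundle on a circle supplies one pair of fields. Fix a partition of these pairs on every circle, at least one partition being non-trivial. The contractions respecting the partitions add up to the amplitude of a forest in which each block is an independent field. The dots of this forest lie in at least two components, so $\cC^V$ vanishes. By M\"obius inversion over partitions, only contractions with one closed line per circle survive.

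The next estimate will be applied both to skeletons and to our model. Its path counting is similar to that of \cite{CL}.

\begin{lemma}\label{le:tree}
Consider mutually anticommuting subsystems, each preserved by the time evolution, in a KMS state $\omega_0$. Join them into a finite tree by $r$ even terms $v_b$. Let $V=\sum_b\lambda_bv_b$, with complex $\lambda_b$ and $\|\lambda_bv_b\|\le c$. Let $\cC$ be of commutator type, with each dot in one subsystem, and suppose that every $b$ has dots in at least two branches. Then $\cC^V=0$ whenever some $\lambda_b=0$, and
\begin{align}
|\omega_0(E_V\cC^V)|\le\frac{C^{r+1}}{\lceil r/k^2\rceil!}~.
\label{eq:bound}
\end{align}
Here $C$ depends only on $\beta$, $c$, the coefficients of $\cC$, and a bound $T$ on its times.
\end{lemma}

\begin{proof}
If $\lambda_b=0$, fields in different branches of $b$ anticommute at all times, so $\cC^V=0$. Hence only monomials containing every $\lambda_b$ occur in $\cC^V$.

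Expand each of the $2k$ fields by \eqref{eq:dyson}. A term is labelled by a word $b_1\cdots b_n$, and its norm is at most $(2cT)^n/n!$. The sum over all words is at most $e^{2crT}$.

Say that $b$ has depth $\ell$, as seen from a dot, if it is the $\ell$-th term on the path from that dot. A word containing such a $b$ contributes only if the $\ell$ terms of the path make their first appearances in path order. By permuting these letters, we see that this holds for at most a fraction $1/\ell!$ of the words of each length. So the words which reach depth $\ell$ contribute at most $re^{2crT}/\ell!$.

Every $b$ lies on a path from a given dot to another dot. Hence at most $k(\ell-1)$ terms have depth less than $\ell$ from a given dot. In a surviving monomial the $2k$ words together contain all $r$ terms, so one of them reaches depth $\ell=\lceil r/k^2\rceil$. This bounds $\|\cC^V\|$ by an expression of the form \eqref{eq:bound}. The series \eqref{eq:araki} adds a factor of at most $e^{\beta cr}$.
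\end{proof}

By Cauchy's formula, $a(\sT)$ obeys the bound \eqref{eq:bound}. The number of skeletons grows at most exponentially in $r$. Therefore \eqref{eq:FSYK} converges absolutely for all times and temperatures.

\section{Our model}

We choose a family of subsets $y$ of the $N$ sites, called clusters. Each cluster has $D$ sites, and each site lies in $d$ clusters. Let $g$ be the girth, i.e.\ the length of the shortest cycle, of the incidence graph of sites and clusters. The Hamiltonian is
\begin{align}
H=\sum_yh_y~,\qquad h_y=\sum_{I\subset y,\ |I|=4}J_I\psi_I~,\qquad J_I=\pm\sigma~,\qquad\sigma^2=\frac{\cJ^2}{d\binom{D-1}3}~,
\label{eq:H}
\end{align}
with any fixed choice of signs.

Here is an explicit example, based on Margulis' graphs of large girth \cite{Margulis}. The sites are the elements $x\in SL_2(\mathbb F_p)$, with $p$ a large prime. We put $d=MD$ and
\begin{align}
H=\sigma\sum_x\sum_{a=0}^{M-1}\ \sum_{aD<n_1<\cdots<n_4\le(a+1)D}\psi_{xs_{n_1}}\psi_{xs_{n_2}}\psi_{xs_{n_3}}\psi_{xs_{n_4}}~,\quad
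s_n=\begin{pmatrix}1+4n&-8n^2\\2&1-4n\end{pmatrix}.
\label{eq:explicit}
\end{align}
The clusters are labelled by $(x,a)$. The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $U^T$ generate a free group, so the $s_n=U^nU^TU^{-n}$ are free generators of a subgroup of $SL_2(\mathbb Z)$. A cycle of length $2\ell$ gives a reduced word $s_{n_1}^{-1}s_{n_1'}\cdots s_{n_\ell}^{-1}s_{n_\ell'}$ which equals the identity modulo $p$. It is not the identity over $\mathbb Z$, and its entries are at most exponential in $\ell$. Hence $g\to\infty$ as $p\to\infty$. In this example all couplings are equal and all sites are equivalent.

We write $X\longrightarrow X_0$ for the following limit at fixed $D$. For each $\varepsilon>0$ there is a $d_0$, and for each $d\ge d_0$ there is a $g_0$, such that $|X-X_0|<\varepsilon$ for all systems with $g\ge g_0$ and all signs. The rest of this section proves two theorems and draws their consequences.

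\begin{theorem}\label{th:two}
Assume \eqref{eq:D}. For $0\le{\rm Re}\,\tau\le\beta$ and for real $t_a,t_a'$,
\begin{align}
\frac1N\sum_i\langle\psi_i(-i\tau)\psi_i(0)\rangle&\longrightarrow G(\tau)~,\\
\frac1{N^k}\sum_{i_1,\ldots,i_k}\big\langle\psi_{i_1}(t_1)\psi_{i_1}(t_1')\cdots\psi_{i_k}(t_k)\psi_{i_k}(t_k')\big\rangle&\longrightarrow\prod_{a=1}^kG(i(t_a-t_a'))~.
\end{align}
\end{theorem}

\begin{theorem}\label{th:conn}
Assume \eqref{eq:D}. For every $k$ and every $\cC$ of commutator type,
\begin{align}
\cF[\cC]\longrightarrow\cF_{\rm SYK}[\cC]~.
\end{align}
\end{theorem}

\subsection{Large $N$ limit}

Fix $d$ and a sequence of systems with $g\to\infty$. Let $\bT$ be the infinite tree in which each site lies in $d$ clusters of size $D$. Its operator algebra is generated by a Majorana fermion at each site and by the signs of the couplings. We treat the signs as central variables, antisymmetric in their four indices.

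Choose a covering map from $\bT$ to the incidence graph as follows. Send a root to a uniformly chosen site, and then match neighbours uniformly, step by step. On a finite subtree all locally injective maps are equally likely, so this distribution is invariant under the automorphisms of $\bT$. On a fixed ball the map is injective once $g$ is large. Pull back the Gibbs state and average over the map. Along a subsequence we obtain a state $\omega_d$ on $\bT$ which is even under fermion parity and invariant under automorphisms.

By the Lieb-Robinson bound for fermions \cite{NSY}, dropping all clusters farther than $L$ from $i$ changes $\psi_i(t)$ in norm by at most
\begin{align}
C_d\sum_{\ell\ge L}\frac{(C_d|t|)^\ell}{\ell!}~,
\label{eq:LR}
\end{align}
uniformly in $N$. Hence the time evolution exists on $\bT$, and real time correlators converge to those of $\omega_d$. The KMS condition is an identity between smeared real time correlators, so $\omega_d$ satisfies it.

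The sum \eqref{eq:F} also passes to the limit. If $i_1,\ldots,i_k$ have diameter $L$, they split into two groups at distance at least $L/k$. Truncate each field at a distance slightly below $L/2k$. The two groups then anticommute, and $\cC$ vanishes. By \eqref{eq:LR}, $\|\cC\|$ therefore decays factorially in $L$, while the number of index choices with $i_1$ fixed grows only exponentially. Thus, along the subsequence,
\begin{align}
\lim_{N\to\infty}\cF[\cC]=\sum_{i_2,\ldots,i_k\in\bT}\omega_d(\cC)~,\qquad i_1\text{ fixed}~.
\label{eq:treesum}
\end{align}

If either theorem failed, it would fail for some sequence of states $\omega_d$ obtained in this way. It is therefore enough to take an arbitrary such sequence and study $d\to\infty$. We do not assume that $\omega_d$ is unique or that it is a pure phase.

\subsection{Two point function}

\begin{proposition}\label{pr:local}
Assume \eqref{eq:D}. As $d\to\infty$, the real time correlators in $\omega_d$ of the fermions at any fixed finite set of sites converge to those of independent copies of $\phi$.
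\end{proposition}

We prove this in four steps.

\paragraph{Operator estimates.}
For $j\in y$, write $h_y=i\psi_j\chi_{jy}+(\text{terms without }\psi_j)$. The operator
\begin{align}
\chi_{jy}=-i\sum_{\{l,m,n\}\subset y\setminus j}J_{jlmn}\psi_l\psi_m\psi_n
\end{align}
is Hermitian and odd. The norms of $h_y$ and $\chi_{jy}$ are at most $c/\sqrt d$, where $c$ depends only on $D$ and $\cJ$. The equation of motion is $\dot\psi_j=\sum_{y\ni j}\chi_{jy}$. These $d$ terms involve disjoint sites and so anticommute. Hence
\begin{align}
\|\dot\psi_j\|^2=\Big\|\sum_{y\ni j}\chi_{jy}^2\Big\|\le c^2~.
\label{eq:lip}
\end{align}
Define the operators
\begin{align}
R_j(t,s)=\{\psi_j(t),\psi_j(s)\}~,\qquad K_j(t,s)=\sum_{y\ni j}\{\chi_{jy}(t),\chi_{jy}(s)\}~.
\end{align}
The following estimates hold in operator norm, uniformly in the sites and for bounded times:
\begin{align}
\{\psi_j(t),\psi_l(s)\}&=\cO(d^{-1/2})\qquad(j\ne l)~,
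\label{eq:est1}\\
[K_j(t,s),\psi_l(t')]\,,\ \ [K_j(t,s),K_l(t',s')]&=\cO(d^{-1/2})~,
\label{eq:est2}\\
\partial_tR_j(t,0)+\int_0^tds\,R_j(s,0)K_j(t,s)&=\cO(d^{-1/2})~.
\label{eq:est3}
\end{align}

Removing one cluster $y$ cuts $\bT$ into $D$ branches which evolve independently. It changes a field by $\cO(d^{-1/2})$. Choosing $y$ on the path from $j$ to $l$ proves \eqref{eq:est1}.

Each of the $d$ terms of $K_j$ is $\cO(1/d)$ and is of degree six in the fields of $y\setminus j$. At most one of these sets contains $l$. By \eqref{eq:est1}, each of the other terms commutes with $\psi_l(t')$ up to $\cO(d^{-3/2})$. This gives the first estimate in \eqref{eq:est2}. The second follows because $K_l$ is a sum of products of six fields, with a bounded sum of absolute coefficients.

For \eqref{eq:est3}, we have $\partial_tR_j(t,0)=\sum_y\{\chi_{jy}(t),\psi_j\}$. In the term $y$, expand in $h_y$ around the evolution without $y$, which we mark by a superscript $0$:
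\begin{align}
\chi_{jy}(t)=\chi^0_{jy}(t)+i\int_0^tds\,[h_y^0(s),\chi^0_{jy}(t)]+\cO(d^{-3/2})~.
\end{align}
The first term anticommutes with $\psi_j$. So does the contribution from the part of $h_y$ without $\psi_j$. The remaining part gives $-\int_0^tds\,\psi_j^0(s)\{\chi^0_{jy}(s),\chi^0_{jy}(t)\}$. Its anticommutator with $\psi_j$ is
\begin{align}
-\int_0^tds\,\{\psi_j^0(s),\psi_j\}\{\chi^0_{jy}(s),\chi^0_{jy}(t)\}~.
\end{align}
Dropping the superscripts costs another $\cO(d^{-3/2})$. Summing over the $d$ clusters gives \eqref{eq:est3}.

\paragraph{Decomposition into phases.}
Fix a finite connected union $X$ of clusters, regarded as a part of $\bT$ for all large $d$. Consider bounded sequences of operators indexed by $d$, modulo sequences which tend to zero in norm. Let $\mathcal B$ be the unital $C^*$-subalgebra generated by $\psi_j(t)$ and $K_j(t,s)$ for $j\in X$, together with the signs in $X$. By \eqref{eq:lip}, $\mathcal B$ is separable and time translations act on it continuously. Along a subsequence, $\omega_d$ converges to a KMS state on $\mathcal B$. It suffices to identify every such limit.

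By \eqref{eq:est2}, the $K_j$ are central in $\mathcal B$. Integrating \eqref{eq:est3} and iterating expresses $R_j$ as a convergent series in $K_j$, so the $R_j$ are central too. A KMS state on a separable algebra is an average of factor KMS states \cite[Theorem 5.3.30]{BR}. We call these \emph{phases}, and denote the average by $\bE$.

In each phase, the central elements $K_j$ and $R_j$ are numbers. They depend only on $t-s$, since a KMS state is stationary. By \eqref{eq:est1},
\begin{align}
\{\psi_j(t),\psi_l(s)\}=\delta_{jl}R_j(t-s)~.
\end{align}
The function $R_j$ is real, even and positive definite, with $R_j(0)=1$. It is thus the Fourier transform of an even probability measure, and we define $G_j$ from this measure by \eqref{eq:lehmann}.

Let $Y$ be a product of an odd number of fields. In frequency space, the KMS condition says that $\langle\psi_j(t)Y\rangle$ equals $\langle\{\psi_j(t),Y\}\rangle$ times the Fermi factor $1/(1+e^{-\beta x})$. Expanding the anticommutator gives the recursion of Wick's theorem. So in each phase the even correlators are those of independent generalized free fields with propagators $G_j$. Finally, the Laplace transform of \eqref{eq:est3} and the identity \eqref{eq:laplace} give
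\begin{align}
\frac1{\widehat G_j(w)}=w+\widetilde K_j(w)~,\qquad\widetilde K_j(w)=\int_0^\infty dt\,e^{-wt}K_j(t)~.
\label{eq:dysonj}
\end{align}

\paragraph{Self-consistency.}
Fix a cluster $y\subset X$ and a site $j\in y$. Let $Z$ be a polynomial in the operators $K_j(t',s')$. The automorphisms fixing $j$ leave $Z$ invariant and permute the clusters at $j$ transitively. Therefore
\begin{align}
\omega_d\big(ZK_j(t,0)\big)=\omega_d\big(Z\,d\,\{\chi_{jy}(t),\chi_{jy}(0)\}\big)~.
\end{align}
The operator $\sqrt d\,\chi_{jy}$ is a fixed polynomial in the generators of $\mathcal B$. We can thus take the limit and apply Wick's theorem in each phase. Products of two different triples have zero expectation value, so the signs drop out. We obtain
\begin{align}
\bE\big[ZK_j(t)\big]=\bE\big[Z\,2\,{\rm Re}\,\Sigma_j(it)\big]~,\qquad
\Sigma_j=\frac{\cJ^2}{\binom{D-1}3}\sum_{\{l,m,n\}\subset y\setminus j}G_lG_mG_n~.
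\end{align}
The values of $K_j$ are bounded, so this extends to all bounded measurable functions $Z$ of $K_j$. Taking the Laplace transform and using \eqref{eq:laplace}, we find
\begin{align}
\bE\big[Z\widetilde K_j(w)\big]=\bE\big[Z\widehat\Sigma_j(w)\big]~.
\label{eq:self}
\end{align}

\paragraph{Absence of other phases.}
Put $u_j=G_j-G$. From \eqref{eq:SD}, \eqref{eq:dysonj} and $0<\widehat G_j,\widehat G\le1/w$,
\begin{align}
\widehat u_j\,\big(\widetilde K_j-\cJ^2\widehat{G^3}\big)=-\frac{\widehat u_j^{\,2}}{\widehat G_j\widehat G}\le-\frac{\pi^2}{\beta^2}\,\widehat u_j^{\,2}~.
\end{align}
By \eqref{eq:dysonj}, $\widehat u_j(w)$ is a bounded function of $K_j$. So \eqref{eq:self} allows us to replace $\widetilde K_j$ by $\widehat\Sigma_j$ under $\bE$. The functions $\sin w\tau$ are an orthogonal basis for the functions symmetric about $\beta/2$. Summing over $w$ and over $j\in y$ therefore gives
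\begin{align}
\bE\int_0^\beta d\tau\sum_{j\in y}u_j\,(\Sigma_j-\cJ^2G^3)\le-\frac{\pi^2}{\beta^2}\,\bE\int_0^\beta d\tau\sum_{j\in y}u_j^2~.
\label{eq:upper}
\end{align}

We now bound the left hand side from below. Let $e_4$ be the elementary symmetric polynomial of degree four in $D$ variables. Then $\Sigma_j$ is $\cJ^2\binom{D-1}3^{-1}\partial_je_4$, evaluated at $(G_l)_{l\in y}$. For $0\le x_l\le\frac12$, the Hessian obeys
\begin{align}
\sum_{j,l}u_ju_l\,\partial_j\partial_le_4(x)
=\sum_{m<n}x_mx_n\Big[\Big(\sum_{j\ne m,n}u_j\Big)^2-\sum_{j\ne m,n}u_j^2\Big]
\ge-\frac14\binom{D-1}2\sum_ju_j^2~.
\label{eq:hess}
\end{align}
Integrating this along the segment $x_l=G+\theta u_l$, $0\le\theta\le1$, we find
\begin{align}
\sum_{j\in y}u_j\,(\Sigma_j-\cJ^2G^3)\ge-\frac{3\cJ^2}{4(D-3)}\sum_{j\in y}u_j^2~.
\label{eq:lower}
\end{align}
Condition \eqref{eq:D} says that $3\cJ^2/4(D-3)<\pi^2/\beta^2$. Thus \eqref{eq:upper} and \eqref{eq:lower} are compatible only if $u_j=0$ in almost every phase. This proves Proposition \ref{pr:local}. \qed

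\medskip

The first statement of Theorem \ref{th:two} now follows from Lemma \ref{le:tube}. For the second, set
\begin{align}
Q=\frac1N\sum_i\psi_i(t)\psi_i(t')-G(i(t-t'))~.
\end{align}
Let $Q_n$ be the same expression averaged over only $n$ fixed sites of $\bT$. Then $Q$ is the average of $Q_n$ over covering maps. By convexity, $\langle QQ^\dagger\rangle$ is at most the average of $\langle Q_nQ_n^\dagger\rangle$. By Proposition \ref{pr:local}, the latter tends to a number of $\cO(1/n)$. Since $n$ is arbitrary, $\langle QQ^\dagger\rangle\longrightarrow0$. The Cauchy-Schwarz inequality then lets us replace the $k$ bounded factors by their limits, one at a time from the left. This proves Theorem \ref{th:two}.

The thermodynamics is also reproduced. The energy is given by $4H=i\sum_j\psi_j\dot\psi_j$. By \eqref{eq:lip}, the real time two point function has a bounded second derivative, so its first derivative converges. Hence $\langle H\rangle/N\longrightarrow\frac14G'(0)=-\frac{\cJ^2}4\int_0^\beta G^4d\tau$. Integrating from $\beta=0$ gives the SYK free energy of \cite{He}.

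\subsection{Connected $2k$ point functions}

We now evaluate \eqref{eq:treesum}. For given $i_1,\ldots,i_k$, let $S$ be the set of clusters on the paths between these sites, and put $r=|S|$. Let $\omega^S$ be the KMS state obtained from $\omega_d$ by subtracting $\sum_{y\in S}h_y$ from the Hamiltonian. It is even, and under its time evolution the pieces of the cut tree are independent.

The state $\omega^S$ is invariant under the fermion parity of any union of pieces. To see this, let $A$ be an odd operator in that union, and let $B$ be an operator in the complement. If $B$ is even, then $\omega^S(BA)=0$ because $\omega^S$ is even. If $B$ is odd, it anticommutes with $A(t)$ for all $t$. The KMS condition for $f(t)=\omega^S(BA(t))$ then reads $f(t+i\beta)=-f(t)$. So $f$ extends to a bounded entire function, which must be constant and hence zero.

We restore the clusters with complex strengths, and define the entire function
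\begin{align}
\Phi(\lambda)=\omega^S(E_V\cC^V)~,\qquad V=\sum_{y\in S}\lambda_yh_y~.
\end{align}
Then $\omega_d(\cC)=\Phi(1)/\omega^S(E_V)|_{\lambda=1}$. The logarithm of the denominator is at most $\beta cr/\sqrt d$ in absolute value.

\paragraph{The double zero.}
By Lemma \ref{le:tree}, $\Phi$ vanishes at $\lambda_y=0$. The part linear in $\lambda_y$ vanishes as well. A term in this part contains a single $\psi_I$ with $I\subset y$. Choose $j\in I$, and apply the parity of the branch of $y$ that contains $j$. It reverses $\psi_I$. It preserves every other cluster and every external pair, since each of them is even and lies within one branch of $y$. So the expectation value is zero. We conclude that
\begin{align}
\Phi(\lambda)=\widetilde\Phi(\lambda)\prod_{y\in S}\lambda_y^2
\end{align}
with $\widetilde\Phi$ entire.

For $|\lambda_y|=\sqrt d$ we have $\|\lambda_yh_y\|\le c$. Lemma \ref{le:tree} and the maximum principle then give
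\begin{align}
|\widetilde\Phi(\lambda)|\le\frac1{d^r}\,\frac{C^{r+1}}{\lceil r/k^2\rceil!}\qquad\text{for }|\lambda_y|\le\sqrt d~,
\label{eq:phibound}
\end{align}
with $C$ independent of $d$.

The factor $d^{-r}$ compensates the sum over sites. Indeed, we can attach $i_2,\ldots,i_k$ one after another by paths of total length $r$. This shows that there are at most $[(r+1)(rD+1)]^k(dD)^r$ choices with $|S|=r$. Thus the sum over $r$ in \eqref{eq:treesum} converges uniformly in $d$, and we may take $d\to\infty$ at fixed $r$. At fixed $r$, \eqref{eq:phibound} and Cauchy's estimate give
\begin{align}
\omega_d(\cC)=\widetilde\Phi(0)+\cO(d^{-r-1/2})~.
\end{align}
The error vanishes after the sum over sites.

\paragraph{Identification with the skeletons.}
The number $\widetilde\Phi(0)$ is the coefficient of $\prod_y\lambda_y^2$. Each cluster of $S$ contributes two monomials, $\psi_{I_y}$ and $\psi_{I_y'}$. The parity argument above forces $I_y=I_y'$. Hence the couplings give $\sigma^{2r}$, whatever their signs.

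For given $\{I_y\}$, the contribution is a Taylor coefficient in the model where $h_y$ is replaced by the single term $\psi_{I_y}$. Suppose that $I_y$ omits a site of $y$ whose branch contains a dot. In that model the dots then split into independent groups, and the contribution is zero. In all remaining cases, the sets $I_y$ form a skeleton $\sT$. It is embedded in $\bT$ with its bundles in distinct clusters. Conversely, every such embedded skeleton occurs.

All embeddings of a given $\sT$ are related by automorphisms of $\bT$, so they contribute equally. Each contribution is $\sigma^{2r}$ times an integral, over a bounded region of times, of correlators in $\omega^S$ at finitely many sites. At real times these differ from the correlators of $\omega_d$ by $\cO(d^{-1/2})$, by \eqref{eq:dyson} and \eqref{eq:araki}. By Proposition \ref{pr:local} and Lemma \ref{le:tube}, they converge to the correlators of independent fields $\phi$, including at the imaginary times needed in \eqref{eq:araki}. By dominated convergence the integral tends to $a(\sT)$.

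It remains to count the embeddings with $i_1$ fixed. Each new bundle has $d-\cO(1)$ choices of cluster, and $(D-1)(D-2)(D-3)$ choices of its three new sites. Each term is counted $|{\rm Aut}\,\sT|$ times. Since
\begin{align}
\sigma^2\,d\,(D-1)(D-2)(D-3)=3!\,\cJ^2~,
\end{align}
the skeleton $\sT$ contributes exactly its term in \eqref{eq:FSYK}. This proves Theorem \ref{th:conn}. \qed

\subsection{Four point function and chaos}

Let $\varrho$ be the thermal density matrix. The regularized out-of-time-order correlator is
\begin{align}
F_N(t_1,t_2)=\frac1N\sum_{i,j}{\rm Tr}\Big[\varrho^{1/2}\{\psi_i(t_1),\psi_j\}\,\varrho^{1/2}\{\psi_i(t_2),\psi_j\}\Big]~.
\end{align}

\begin{corollary}\label{co:otoc}
Assume \eqref{eq:D}, and let $W(t)=G(\beta/2+it)$. For $t_1,t_2\ge0$ we have $F_N\longrightarrow F$, where $F$ is the unique continuous solution of
\begin{align}
F(t_1,t_2)=R(t_1)R(t_2)+3\cJ^2\int_0^{t_1}\!\!ds_1\int_0^{t_2}\!\!ds_2\,R(t_1-s_1)R(t_2-s_2)W(s_1-s_2)^2F(s_1,s_2)~.
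\label{eq:ladder}
\end{align}
\end{corollary}

\begin{proof}
The factors $\varrho^{1/2}$ move the first anticommutator by $-i\beta/2$, i.e.\ to the middle of the imaginary time segment in \eqref{eq:araki}. This does not affect the norm bounds, the parity argument or the use of Lemma \ref{le:tube}. Also, each anticommutator vanishes separately when $i$ and $j$ are decoupled. So the proof of Theorem \ref{th:conn} applies.

The skeletons are chains of $r$ bundles, with $|{\rm Aut}\,\sT|=2^r$. Each anticommutator is at least linear in every $\lambda_b$, so only its multilinear term is needed. Let $\phi'_b$ and $\phi''_b$ be the two side fields of the bundle $b$, and put $M_b=i\phi'_b\phi''_b$. By \eqref{eq:dyson}, the multilinear term is
\begin{align}
(-1)^r\int_{t>s_1>\cdots>s_r>0}R(t-s_1)R(s_1-s_2)\cdots R(s_r)\prod_{b=1}^rM_b(s_b)~.
\end{align}
The contraction of $M_b$ between the two anticommutators is $W^2$. Each bundle carries the weight $3!\cJ^2/2=3\cJ^2$. The sum over $r$ is therefore the iterative solution of the Volterra equation \eqref{eq:ladder}.
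\end{proof}

Equation \eqref{eq:ladder} is the retarded ladder equation of the SYK model. Its growth rate is thus shared by our model. This rate was found in \cite{Kitaev,MS} to approach $2\pi/\beta$ for $\beta\cJ\gg1$, a result which we do not rederive.

Commutators also determine the Euclidean four point function. Let $A$ and $B$ be linear combinations of singlets $\sum_i\psi_i(t)\psi_i(t')$. Define
\begin{align}
\Psi_N(t)=\frac iN\int_0^tds\,\langle[A(s),B]\rangle~,
\end{align}
and let $\Psi_{\rm SYK}$ be the same quantity computed from \eqref{eq:FSYK}.

\begin{corollary}\label{co:euclid}
Assume \eqref{eq:D}. For $\nu=2\pi n/\beta$ with $n\ge1$,
\begin{align}
\frac1N\int_0^\beta d\tau\,e^{i\nu\tau}\langle A(-i\tau)B\rangle\longrightarrow\nu\int_0^\infty dt\,e^{-\nu t}\,\Psi_{\rm SYK}(t)~.
\label{eq:euclid}
\end{align}
\end{corollary}

\begin{proof}
By polarization we may take $B=A^\dagger$. Then $\langle A(t)B\rangle=N\int e^{-ixt}\mu(dx)$ for a positive measure $\mu$, and
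\begin{align}
\Psi_N(t)=\int(1-e^{-ixt})\,\frac{1-e^{-\beta x}}x\,\mu(dx)~.
\end{align}
The left hand side of \eqref{eq:euclid} equals $\int\frac{1-e^{-\beta x}}{x-i\nu}\mu(dx)$, which is exactly $\nu\int_0^\infty e^{-\nu t}\Psi_N(t)dt$.

For $|z|=1$ and a positive integer $l$, we have $|1-z^l-l(1-z)|\le l(l-1)\,{\rm Re}(1-z)$. Hence $|\Psi_N(lt)|\le l^2|\Psi_N(t)|$. On $0\le t\le1$ the commutator is bounded uniformly in $N$ by \eqref{eq:LR}, and its large $N$ limit is bounded uniformly in $d$ by \eqref{eq:phibound}. So in both limits $|\Psi_N(t)|$ is dominated by a multiple of $1+t^2$. The claim follows from Theorem \ref{th:conn} and dominated convergence.
\end{proof}

Negative frequencies follow by exchanging $A$ and $B$. The identity used in this proof holds for every Hamiltonian, so the right hand side of \eqref{eq:euclid} is the Euclidean four point function of the SYK model at frequency $\nu$.

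\subsection{Relations to other models}

In the oscillator model of \cite{NT}, the two ends of a bundle are tied together by a boson propagator. This propagator is proportional to the temperature, and it is constant in time only for $m\to0$. In our model they are tied together by the fermion parity of the branches, which forces each coupling to appear twice. No additional degrees of freedom are needed, and the weight of a bundle does not depend on the temperature.

For $D=4$, \eqref{eq:H} is a hypergraph model of the kind studied in \cite{Prakash}, and a deterministic relative of the sparse SYK model \cite{XSSS}. In this case our theorems hold for $\beta\cJ<2\pi/\sqrt3$, for all signs and with no assumption of spectral expansion. We do not know whether they hold for $D=4$ at lower temperatures. The difficulty is that $G_1G_2G_3G_4$ is not a convex function, so an inhomogeneous phase is hard to exclude. Larger clusters solve this problem, because the negative term in \eqref{eq:hess} is of relative order $1/D$. Sending $D\to\infty$ after the other limits removes the restriction \eqref{eq:D} altogether.

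A single cluster of \eqref{eq:explicit} is the SYK model with uniform couplings, which is integrable \cite{OK}. The chaos therefore comes from the way in which the clusters overlap. A different construction of SYK chaos from integrable blocks was given in \cite{GLP}.

\section{Generalization to $q$-body interactions}

The results extend to every even $q\ge4$. We let $h_y$ contain all terms $\pm\sigma\,i^{q/2}\psi_I$ with $I\subset y$ and $|I|=q$, where
\begin{align}
\sigma^2=\frac{\cJ^2}{d\binom{D-1}{q-1}}~.
\end{align}
On the SYK side, $G^3$ becomes $G^{q-1}$ in \eqref{eq:SD}, and \cite[Lemma 2.4]{He} still applies. A bundle now joins $q$ circles and has the weight $(q-1)!\cJ^2$.

The operator estimates, the decomposition into phases and the double zero use only that $h_y$ is even and of norm $\cO(d^{-1/2})$. They are therefore unchanged. In \eqref{eq:hess}, $e_4$ is replaced by $e_q$, and the lower bound becomes $-2^{2-q}\binom{D-1}{q-2}\sum_ju_j^2$. Hence both theorems and both corollaries hold provided that
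\begin{align}
D>q-1+\frac{(q-1)(\beta\cJ)^2}{2^{q-2}\pi^2}~.
\end{align}
The factor $3\cJ^2W^2$ in \eqref{eq:ladder} is then replaced by $(q-1)\cJ^2W^{q-2}$, as in the SYK model of order $q$ \cite{MS}.

\end{document}
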